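\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Provable One-Bit Learning in Twin Resistor Networks of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A pair of resistor networks can train itself by comparing voltage drops and stepping each resistor up or down. This has been demonstrated with 16 edges, but it is not known when larger networks succeed or how long they take. Existing convergence proofs exclude hidden nodes, start near a solution, or leave open that learning stalls. Here we modify the twin-network machine, keeping one bit per edge per clock cycle, and prove that it learns any allostery task that preserves the rank order of the input and output voltages. The result holds on every connected graph, with any number of hidden nodes and outputs, and with finite resistance steps. At fixed accuracy and fixed initial and desired voltages, a network of $N$ edges needs $O(\log N)$ cycles if its edges are linear and $O(\log^2N)$ cycles if they are nonlinear. For other targets, the machine comes arbitrarily close to the error of the best order-preserving fit. This guarantee is optimal: achieving any smaller error is NP-hard, even when the network can perform the task exactly. The results are theoretical and concern tasks with one input pattern.
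\end{abstract}

\maketitle

Living networks adapt without a processor that inspects all of their parts. Equilibrium propagation~\cite{ep,kendall} and coupled learning~\cite{cl} give physical networks a similar ability: each element adjusts itself by comparing its state under two boundary conditions. Dillavou, Stern, Liu and Durian~\cite{source} realized this idea by running the two conditions on twin resistor networks, with each edge computing a single bit per clock cycle. Their 16-edge circuit learned allostery, regression and classification, and nonlinear versions followed~\cite{nonlin}. Because all edges update at once, they argued that the design scales to millions of edges. That argument concerns the duration of a cycle. It leaves open how many cycles a large network needs, and whether it reaches its target at all.

Theory has answered the second question in part. Without hidden nodes, contrastive learning is convex and converges globally, for linear~\cite{huijzer} and nonlinear~\cite{vanwaarde} edges; linear crossbars converge exponentially~\cite{conserv}. With hidden nodes less is known. McGinnis, Li and Mori~\cite{coercive} prove convergence for linear circuits that start close enough to a solution satisfying a rank condition. A linear circuit with one input, a ground and one output converges unless a conductance tends to zero~\cite{conserv}. Van Waarde, Scellier and Nguyen~\cite{vanwaarde} prove that a subsequence converges to a stationary point, which is a global minimum if it avoids the boundary of the allowed conductances. These three results all concern a single input pattern and analog updates, and none bounds the time to learn from a distant start. Simulations show, moreover, that tuning fails when there are too many targets~\cite{rocks}.

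In this study we give a convergence guarantee that allows hidden nodes, many outputs, distant targets, nonlinear edges and one-bit updates together. It applies to a modified version of the machine of Ref.~\cite{source}. We show that learning can be obstructed only by the rank order of the voltages, and that when the order is right the number of cycles grows at most polylogarithmically with network size. We then show that no efficient method can remove this obstruction in general, unless $\mathrm{P}=\mathrm{NP}$.

\section*{Approach}

Consider a connected network with $N$ edges. An edge $e$ with voltage drop $\Delta V_e$ carries the current
\begin{equation}
I_e=k_e\,\phi_e(\Delta V_e),
\end{equation}
where $k_e>0$ is its learning degree of freedom. Each $\phi_e$ is twice continuously differentiable, with
\begin{equation}
\phi_e(0)=0,\qquad 1\le\phi_e'\le\Lambda,\qquad|\phi_e''|\le M .
\end{equation}
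Linear resistors have $\Lambda=1$ and $M=0$, and $k_e$ is then the conductance. We call $\chi=k_{\max}/k_{\min}$ the \emph{contrast}.

Input nodes are held at fixed voltages. We merge inputs of equal voltage and choose units in which the inputs span $[0,1]$. The \emph{free} voltages $V$ then lie in $[0,1]$. An allostery task specifies a desired voltage $V^D$ at each output node. At inputs we set $V^D=V$.

We call the inputs and outputs \emph{terminals} and assume that their initial voltages are distinct. Label them $a_0,\dots,a_m$ in increasing order of initial voltage, with $m\ge2$. Both $a_0$ and $a_m$ are inputs. The actual and desired \emph{gaps} are
\begin{equation}
\begin{split}
g_j&=V(a_j)-V(a_{j-1}),\\
t_j&=V^D(a_j)-V^D(a_{j-1}).
\end{split}
\end{equation}
A task is \emph{order-preserving} if every $t_j>0$. The gaps between two consecutive inputs form a \emph{block}, and $i\sim j$ means that gaps $i$ and $j$ lie in the same block. For an order-preserving task, define the \emph{distortion}
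\begin{equation}
D=\max_{i\sim j}(x_i-x_j),\qquad x_j=\ln(g_j/t_j).
\end{equation}
Every output is within $D$ of its target (Appendix~A). For a desired accuracy $\epsilon\in(0,1]$, the supervisor uses a smooth version of $D$,
\begin{equation}
F=\tau\ln\sum_{i\sim j}e^{(x_i-x_j)/\tau},\qquad\tau=\frac{\epsilon}{8\ln m}.
\label{F}
\end{equation}
Until $D\le\epsilon$, each clock cycle consists of two steps.
\begin{enumerate}
\item The inputs are applied to both twins. In the \emph{clamped} twin, the supervisor also injects a current $\beta f_l$ into each output $a_l$, where $\beta>0$ and
\begin{equation}
f_l=-\frac{\partial F}{\partial V(a_l)}=\frac{p_{l+1}}{g_{l+1}}-\frac{p_l}{g_l},\qquad p_j=\frac{\partial F}{\partial x_j}.
\label{f}
\end{equation}
This produces the voltages $V^C$.
\item Every edge updates itself in both twins:
\begin{equation}
\begin{split}
k_e&\leftarrow k_e\,e^{-\delta\sigma_e},\\
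\sigma_e&=\operatorname{sign}\!\big[\Delta V_e\,(\Delta V_e^C-\Delta V_e)\big].
\end{split}
\label{rule}
\end{equation}
Ties may be broken either way.
\end{enumerate}

The supervisor sees only the terminals and needs $O(m)$ operations per cycle, because the sum in Eq.~(\ref{F}) factorizes within each block. Each edge needs two comparators and an XOR gate, as in Ref.~\cite{source}. We have changed three things. The resistance levels are logarithmically spaced, which Ref.~\cite{source} suggested. The comparator that reads the polarity of the edge is moved from the clamped twin to the free twin. Finally, the outputs are nudged by currents, as in equilibrium propagation, and the currents are derived from the gaps.

Equation~(\ref{rule}) is sign descent~\cite{signsgd} on $F$. The gradient is a product of two voltage drops, as in the adjoint-network method~\cite{director} and related physical rules~\cite{anisetti,conserv}. Pairing sign steps with a smoothed maximum is borrowed from maximum-flow algorithms~\cite{sherman,klos}.

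The reason to work with gaps is that they can always be stretched. If every voltage in a linear network is passed through the same increasing function, and each resistance is rescaled in proportion to its new drop, no current changes. This freedom is known in conductivity imaging~\cite{nachman}. Here it guarantees that a direction of steady improvement exists on every graph, and the edges need not know what that direction is.

\section*{Results}

Let $D_0$ and $\chi_0$ be the initial distortion and contrast, and put
\begin{equation}
\begin{split}
\gamma&=\tfrac13e^{-D_0}\min_jt_j,\\
\ell&=1+\ln(\Lambda N^2\chi_0)+4\Lambda D_0,\\
B^2&=\begin{cases}2\ell&\text{for linear edges},\\3\Lambda^6\ell^2&\text{otherwise}.\end{cases}
\end{split}
\label{params}
\end{equation}
The nudge $\beta$ is arbitrary for linear edges. For nonlinear edges it must obey the bound in Appendix~C.

\begin{theorem}
Take any connected network, any order-preserving task, and any step
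\begin{equation}
0<\delta\le\delta_*=\frac{\epsilon\,\gamma^2}{800\,\Lambda(1+M)B^2\ln m}.
\end{equation}
The machine brings every output within $\epsilon$ of its target in at most $2\Lambda D_0/\delta$ cycles. No $k_e$ changes by more than a factor $e^{2\Lambda D_0}$ during training.
\end{theorem}

For linear edges and $\delta=\delta_*$, the number of cycles is at most
\begin{equation}
\frac{3200\,D_0\ln m}{\epsilon\,\gamma^2}\Big[1+\ln(N^2\chi_0)+4D_0\Big].
\label{count}
\end{equation}
Apart from the initial terminal voltages, the network enters only through $\ln(N^2\chi_0)$. The learning time is therefore $O(\log N)$ on every topology, even if the initial contrast is polynomial in $N$. For nonlinear edges it is $O(\log^2N)$. The required tuning range does not depend on $N$ at all. If the step can be halved during training, the factor $1/\epsilon$ improves to $\log(1/\epsilon)$ (Appendix~A).

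At a given step size, the count $2D_0/\delta$ is nearly the best possible. In a chain of linear resistors whose junctions are all outputs, $g_i/g_j=k_j/k_i$. Any rule with steps $e^{\pm\delta}$ then needs at least $(D_0-\epsilon)/2\delta$ cycles to reach $D\le\epsilon$.

Next we allow arbitrary targets. Consider all terminal voltages that agree with the inputs and are weakly increasing along $a_0,\dots,a_m$. Let $E$ be the smallest maximum error that any of them achieves, and let $g_{\min}$ be the smallest initial gap.

\begin{theorem}
For any connected network and any targets, the supervisor can choose an order-preserving task whose training brings every output within $E+2\epsilon$ of its target. For fixed $\Lambda$ and $M$, the number of cycles is at most a polynomial in $1/(\epsilon g_{\min})$ times $\ln(N\chi_0)$ for linear edges, or times $\ln^2(N\chi_0)$ for nonlinear edges. With two inputs and targets in $[0,1]$, $E=\iota/2$, where
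\begin{equation}
\iota=\max_{i\le j}\big[V^D(a_i)-V^D(a_j)\big]
\end{equation}
is the largest inversion of the targets.
\end{theorem}

Several natural situations have $E=0$. One is the task of Ref.~\cite{source} in which inputs at 5, 1 and 0~V must produce 3~V at three outputs. It has $E=0$ on any network whose outputs start at distinct voltages between 1 and 5~V.

A second bears on capacity, which Ref.~\cite{source} left for future work. With two inputs, \emph{any} list of voltages in $[0,1]$ can be learned, provided that the targets are assigned to the output nodes in rank order. If all node voltages are initially distinct, every non-input node can be an output at once.

A third is a planar network with two inputs on its boundary and all outputs on one boundary arc between them. Planarity fixes the order (Appendix~A), so the machine learns \emph{every} task that the network can perform, from every start with distinct terminal voltages. This remains true after edges are cut, as long as the network stays connected and those voltages stay distinct.

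One might hope that a better rule could also reorder the outputs whenever the network permits it. This is not possible efficiently.

\begin{theorem}
Fix a rational $\iota\in(0,1)$. Consider linear networks with two inputs, $\chi_0\le18$, $g_{\min}\ge1/N$, and targets in $[0,1]$ with largest inversion $\iota$. It is NP-hard to distinguish between two cases:

(a) conductances of contrast at most $78/(1-\iota)$ perform the task exactly;

(b) every choice of positive conductances misses some target by at least $\iota/2$.
\end{theorem}

Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time method can therefore guarantee an error below $E$, even on tasks that have an exact solution. This includes any learning rule that can be simulated efficiently, whether local or not. The one-bit machine comes within $2\epsilon$ of this threshold. For $\iota=1/3$ the contrast in case (a) is at most 117, within the range of the potentiometers of Ref.~\cite{source}. Hardness was known for designing networks under a budget of edges~\cite{chan}; here no budget is imposed.

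Lastly, Theorem~1 does not need perfect hardware. It holds unchanged if, in each cycle, edges carrying up to one twelfth of the gradient step the wrong way. Appendix~C turns this into tolerances on comparator error and on mismatch between the twins. These tolerances do not depend on $\epsilon$, so small enough imperfections produce no error floor. The reason is that the nudge does not fade as the error falls, a feature shared with overclamping~\cite{imperfect}.

\section*{Discussion}

We have shown that a one-bit twin network learns order-preserving tasks on any graph, with a learning time polylogarithmic in its size. Three facts underlie the result. Gaps can always be stretched, so the gradient stays large. Stepping all edges at once moves any voltage by only a logarithmic multiple of the step, so the step need hardly shrink as the network grows. Changing the order, in contrast, can encode satisfiability.

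The work has clear limits. We report no experiment or simulation, and we prove nothing about the original supervisor of Ref.~\cite{source}. The theorems do not cover regression or classification, which involve several input patterns. The constants are conservative and call for far more than 128 resistance levels. The bound grows as the terminal gaps shrink, and in some geometries they shrink with $N$. Our worst-case tolerances on analog errors also tighten with $N$. Finally, we count clock cycles and not the time the voltages take to settle.

The hard networks of Theorem~3 are built for the purpose, and well-connected networks may reorder their outputs easily. Identifying such networks is a natural next step. It would also be useful to know whether the logarithm in Eq.~(\ref{count}) is necessary.

\appendix

\section{Convergence}

Call a function on the nodes a \emph{test function} if it vanishes at the inputs. For a node function $y$, let $\bar y_e$ be its mean over the two ends of $e$, so that $\Delta(yz)=\bar y\,\Delta z+\bar z\,\Delta y$. Unlabeled sums run over edges. Kirchhoff's law says that
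\begin{equation}
\sum I\,\Delta v=0
\label{kcl}
\end{equation}
for every test function $v$. Its solution is unique because it minimizes a strictly convex co-content, and it is twice continuously differentiable in $k$ by the implicit function theorem. The differential conductances $h_e=k_e\phi_e'(\Delta V_e)$ satisfy
\begin{equation}
k\le h\le\Lambda k,\qquad k|\Delta V|\le|I|\le\Lambda k|\Delta V| .
\label{compare}
\end{equation}

We follow one update along the path $k_e(s)=k_ee^{-s\sigma_e}$, with $|\sigma_e|\le1$, and write a dot for $d/ds$. Differentiating Eq.~(\ref{kcl}) once and twice gives
\begin{align}
\sum h\,\Delta\dot V\Delta v&=\sum\sigma I\,\Delta v,\label{d1}\\
\sum h\,\Delta\ddot V\Delta v&=\sum\big[2\sigma h\Delta\dot V-\sigma^2I\nonumber\\
&\qquad\quad-k\phi''(\Delta\dot V)^2\big]\Delta v.\label{d2}
\end{align}
Both $\dot V$ and $\ddot V$ are test functions.

Let $w$ be the test function defined by
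\begin{equation}
\sum h\,\Delta w\,\Delta v=\sum_lf_l\,v(a_l)
\label{adj}
\end{equation}
for all test functions $v$, where $l$ runs over outputs. Equations~(\ref{f}), (\ref{adj}) and (\ref{d1}) give
\begin{equation}
\dot F=-\sum_lf_l\dot V(a_l)=-\sum\sigma I\,\Delta w .
\end{equation}
Assign to each edge the weight $|I_e\Delta w_e|$, and let $\Gamma$ be the total weight. Call an edge \emph{wrong} if $\sigma_eI_e\Delta w_e<0$. We assume only that
\begin{equation}
\text{wrong edges have total weight at most }\Gamma/12,
\label{H}
\end{equation}
so that $\dot F\le-5\Gamma/6$ at $s=0$. For ideal linear twins $V^C=V+\beta w$ exactly, and no edge is wrong. Appendix~C treats the other cases.

We also need some elementary facts, valid while all gaps are positive. In each block $\sum_jg_j=\sum_jt_j$. The $x_j$ in a block can therefore be neither all positive nor all negative, and
\begin{equation}
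|x_j|\le D.
\label{xD}
\end{equation}
An output error is a partial sum of $g_j-t_j$ within a block. Since the full sum vanishes, the error is at most $\sum_j(t_j-g_j)_+\le1-e^{-D}\le D$.

Equation~(\ref{F}) has at most $m^2$ terms, so
\begin{equation}
D\le F\le D+\epsilon/4 .
\label{FD}
\end{equation}
The numbers $\pi_{ij}=e^{(x_i-x_j-F)/\tau}$, for $i\sim j$, form a probability distribution, and $p_j=\sum_{i\sim j}(\pi_{ji}-\pi_{ij})$. Hence the $p_j$ sum to zero in each block, and $\sum_j|p_j|\le2$. The entropy of $\pi$ is at most $2\ln m$, so
\begin{equation}
\sum_jp_jx_j=F+\tau\sum_{i\sim j}\pi_{ij}\ln\pi_{ij}\ge D-\epsilon/4 .
\label{entropy}
\end{equation}

\subsection*{The gradient stays large}

\begin{lemma}
If all gaps are positive and $D>\epsilon$, then $\Gamma\ge3/(4\Lambda)$.
\end{lemma}

\emph{Proof.} Let $c_j$ be the mean of $x_i$ over the block containing $j$, weighted by $g_i$. Let $\psi$ be the continuous function on $[0,1]$ with $\psi(0)=0$ and slope $c_j-x_j$ between $V(a_{j-1})$ and $V(a_j)$. Its net change over each block is zero, so $v=\psi(V)$ is a test function. Its slopes are at most $D$ in magnitude, so $|\Delta v|\le D|\Delta V|$ on every edge.

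By Eqs.~(\ref{f}) and (\ref{entropy}),
\[
\sum_lf_lv(a_l)=-\sum_jp_j(c_j-x_j)=\sum_jp_jx_j\ge\frac{3D}4 .
\]
By Eqs.~(\ref{adj}) and (\ref{compare}), the same quantity is at most $D\sum h|\Delta w||\Delta V|\le\Lambda D\Gamma$. \qed

\subsection*{Voltages respond gently}

\begin{lemma}
Suppose that $\ell\ge1+\ln(\Lambda N^2\chi)$, and define $B$ from $\ell$ by Eq.~(\ref{params}). Then at every node
\[
|\dot V|\le B,\qquad|\ddot V|\le(5+6M)B^2 .
\]
\end{lemma}

The proof weights the dissipated power by a Green's function and uses Moser's logarithmic test function~\cite{moser}. Logarithmic bounds of a related kind appear in Refs.~\cite{bdky,srs}.

\emph{Proof.} Fix a non-input node $o$. Let $G$ be the test function with
\begin{equation}
\sum h\,\Delta G\,\Delta v=v(o)
\label{green}
\end{equation}
for all test functions $v$. By the maximum principle, $0\le G\le G(o)$. The value $G(o)$ is the effective resistance from $o$ to the inputs, so it is at most $N/k_{\min}$. Put $\lambda=1/(\Lambda Nk_{\max})$ and $W=\bar G+\lambda$. For a node function $y$, define
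\[
Q(y)=\sum hW(\Delta y)^2,\qquad S(y)=\sum h|\Delta y||\Delta G| .
\]

\emph{Step 1.} Take $v=\ln(1+G/\lambda)$ in Eq.~(\ref{green}). For $a,b>0$ we have $(a-b)\ln(a/b)\ge2(a-b)^2/(a+b)$. Therefore
\[
\sum h\frac{(\Delta G)^2}{W}\le\ln\Big(1+\frac{G(o)}\lambda\Big)\le\ell .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}
S(y)^2\le\ell\,Q(y).
\label{SQ}
\end{equation}

\emph{Step 2.} Since $|\Delta V|\le1$, we have $\lambda\sum h(\Delta V)^2\le1$. Taking $v=(V-\frac12)G$ in Eq.~(\ref{kcl}) gives
\begin{equation}
\sum\bar G\,I\Delta V=-\sum I(\bar V-\tfrac12)\Delta G .
\label{LP}
\end{equation}
For linear edges the right side is $-\frac12\sum h\Delta y\Delta G$, where $y=(V-\frac12)^2$. Let $\hat y$ be the harmonic function that equals $y$ at the inputs. Then $\sum h\Delta\hat y\Delta G=0$, and Eq.~(\ref{green}) applied to $y-\hat y$ shows that the right side equals $\frac12[\hat y(o)-y(o)]\le\frac18$. Hence $Q(V)\le2$.

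For nonlinear edges, $I\Delta V\ge h(\Delta V)^2/\Lambda$, and the right side of Eq.~(\ref{LP}) is at most $\Lambda S(V)/2$. Using Eq.~(\ref{SQ}),
\[
Q(V)\le1+\tfrac12\Lambda^2\sqrt{\ell Q(V)}\le1+\tfrac12Q(V)+\tfrac18\Lambda^4\ell .
\]
Hence $Q(V)\le3\Lambda^4\ell$. In both cases
\begin{equation}
\Lambda S(V)\le B,\qquad\Lambda^2Q(V)\le B^2,\qquad1\le\ell\le B^2 .
\end{equation}

\emph{Step 3.} Taking $v=G$ in Eq.~(\ref{d1}) gives $|\dot V(o)|\le\Lambda S(V)\le B$. Since $o$ was arbitrary, this holds at every node.

Next take $v=(G+\lambda)\dot V$ in Eq.~(\ref{d1}). The left side is
\[
Q(\dot V)+\tfrac12\sum h\,\Delta(\dot V^2)\Delta G=Q(\dot V)+\tfrac12\dot V(o)^2 .
\]
The right side is at most
\[
\Lambda\sqrt{Q(V)Q(\dot V)}+B\Lambda S(V)\le\tfrac12Q(\dot V)+\tfrac32B^2 .
\]
Thus $Q(\dot V)\le3B^2$, and Eq.~(\ref{SQ}) gives $S(\dot V)\le2B^2$.

\emph{Step 4.} Take $v=G$ in Eq.~(\ref{d2}). Because $G\ge0$, we have $|\Delta G|\le2W$. Therefore
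\[
|\ddot V(o)|\le2S(\dot V)+\Lambda S(V)+2MQ(\dot V),
\]
which is at most $(5+6M)B^2$. \qed

\subsection*{Proof of Theorem 1}

We show by induction that each cycle keeps the gaps positive and lowers $F$ by at least $\delta/2\Lambda$. Suppose that $n$ cycles have done so and that $D>\epsilon$ still holds. By Eq.~(\ref{FD}),
\[
\epsilon<D\le F\le D_0+\frac\epsilon4-\frac{n\delta}{2\Lambda}.
\]
Since $\delta\le\epsilon$, it follows that
\begin{equation}
(n+1)\delta\le2\Lambda D_0 .
\label{budget}
\end{equation}
Throughout the next cycle, every $k_e$ is therefore within a factor $e^{2\Lambda D_0}$ of its initial value. So $\chi\le\chi_0e^{4\Lambda D_0}$, and Lemma~2 applies with the $\ell$ of Eq.~(\ref{params}).

At the start of this cycle $D\le D_0+\frac14$, so Eq.~(\ref{xD}) gives $g_j\ge2\gamma$. Each gap changes by at most $2B\delta\le\gamma$, so $g_j\ge\gamma$ for $0\le s\le\delta$. For $z_{ij}=x_i-x_j$, Lemma~2 then gives
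\[
|\dot z_{ij}|\le\frac{4B}\gamma,\qquad|\ddot z_{ij}|\le(28+24M)\frac{B^2}{\gamma^2}.
\]
Now $\ddot F$ is the mean of $\ddot z$ under $\pi$, plus $1/\tau$ times the variance of $\dot z$. Using $1/\tau\ge8\ln2$,
\[
\ddot F\le\Big(28+24M+\frac{16}\tau\Big)\frac{B^2}{\gamma^2}
\le\frac{22(1+M)B^2}{\tau\gamma^2}\le\frac1{4\Lambda\delta}.
\]
Lemma~1 and Eq.~(\ref{H}) give $\dot F\le-5/(8\Lambda)$ at $s=0$. By Taylor's theorem, the cycle lowers $F$ by at least
\[
\frac{5\delta}{8\Lambda}-\frac\delta{8\Lambda}=\frac\delta{2\Lambda}.
\]
This completes the induction. Equation~(\ref{budget}) holds for every cycle that is executed, which bounds both the number of cycles and the tuning range. \qed

If the step is adjustable, apply the theorem in stages with $\epsilon_r=2^{-r}$, $r=0,1,\dots$, and the corresponding $\delta_*$. Stage $r\ge1$ starts with $D\le2\epsilon_r$ and takes at most $4\Lambda\epsilon_r/\delta_*$ cycles. Over all stages the contrast grows by at most $e^{4\Lambda(D_0+2)}$, and for $r\ge1$ we have $\gamma\ge\min_jt_j/(3e)$. The cost per stage is therefore bounded independently of $r$, and accuracy $\epsilon$ takes $O(\log(1/\epsilon))$ stages.

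\subsection*{Proof of Theorem 2}

Let $y$ be weakly increasing terminal voltages that attain the error $E$, and let $V^0$ be the initial free voltages. Train toward $(1-\epsilon)y+\epsilon V^0$. This target is within $\epsilon$ of $y$, and its gaps satisfy $\epsilon g_j^0\le t_j\le1$. Hence
\[
D_0\le\ln\frac1{\epsilon g_{\min}},\qquad\gamma\ge\frac{(\epsilon g_{\min})^2}3,\qquad m\le\frac1{g_{\min}} .
\]
Theorem~1 gives the stated error and cycle count.

With two inputs, an inversion of size $\iota$ forces $E\ge\iota/2$. The choice
\[
y(a_l)=\tfrac12\Big[\max_{i\le l}V^D(a_i)+\min_{j\ge l}V^D(a_j)\Big]
\]
is weakly increasing, equals 0 and 1 at the inputs, and has error at most $\iota/2$. \qed

For the planar claim, suppose that the ground, outputs $o$ and $o'$, and the supply occur in that order along the boundary, and that $V(o)>V(o')$ in some free state. The connected component of $\{V\ge V(o)\}$ containing $o$ must contain the supply. Otherwise it would contain no input, and yet a net current would leave it. Likewise, the component of $\{V\le V(o')\}$ containing $o'$ contains the ground. This gives two disjoint paths whose ends interleave on the boundary, which is impossible. Every free state is thus weakly increasing along the arc, and every realizable task has $E=0$.

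\section{Hardness}

We prove Theorem~3 by reduction from the following NP-complete problem~\cite{sat}. A Boolean formula has three distinct literals per clause. Each clause is \emph{positive} (no literal negated) or \emph{negative} (all negated), and each variable occurs at most four times. The question is whether it is satisfiable. We may assume that both kinds of clause occur.

Put $b=(1-\iota)/2$. The inputs are a ground at 0 and a supply at 1. Each variable is a hidden node joined to both inputs, and each clause is an output joined to its three variables. A positive clause is also joined to the ground and has target $1-b$. A negative clause is also joined to the supply and has target $b$.

\emph{Initial state.} With $q$ clauses, place the positive ones at voltages in $[\frac18,\frac38]$ and the negative ones in $[\frac58,\frac78]$, at least $1/(4q)$ apart. Place all variables at $\frac12$, and give the clause--variable edges conductance 1. A positive clause at voltage $v$ obeys Kirchhoff's law if its edge to ground has conductance $3(\frac12-v)/v\in[1,9]$. Negative clauses are symmetric. If a variable sends net current $J$ to its clauses, then $|J|\le\frac32$, and conductances $2+J$ to the supply and $2-J$ to the ground balance it. Thus $\chi_0\le18$ and $g_{\min}\ge1/(4q)\ge1/N$. The largest inversion is $1-2b=\iota$.

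\emph{Unsatisfiable formulas give case (b).} Suppose that some conductances make all errors smaller than $\iota/2$. Each positive clause then lies above $\frac12$. Its voltage is a weighted mean of the ground and its three variables, so one of these variables lies above $\frac12$. Similarly, each negative clause has a variable below $\frac12$. Declaring a variable true exactly when it lies above $\frac12$ satisfies the formula.

\emph{Satisfiable formulas give case (a).} Place true variables at $1-b/2$, false variables at $b/2$, and clauses at their targets. For a positive clause, give conductance 1 to its edges to the ground and to false variables. These edges drain a total current between $\frac12$ and 3. Let the true variables of the clause supply this current in equal shares. The drop is $b/2$, so their edges have conductances in $[\frac23,6/b]$. Treat negative clauses symmetrically.

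A true variable now sends a current between 0 and 3 to each of at most four clauses. Give its edge to ground conductance 1, so that its total outflow lies in $[\frac34,13]$. An edge to the supply with conductance in $[3,26/b]$ balances this outflow. Treat false variables symmetrically. Kirchhoff's law then holds at every non-input node, and the contrast is at most $39/b=78/(1-\iota)$. \qed

\section{Circuit Imperfections}

We give sufficient conditions for Eq.~(\ref{H}) at the start of any cycle in the proof of Theorem~1. For an edge quantity $\xi$, write $\|\xi\|^2=\sum k\xi^2$.

Suppose that the comparators of edge $e$ read the signs of $\Delta V_e+\xi_e$ and $\Delta w_e+\zeta_e$. The edge can be wrong only if $|\xi_e|\ge|\Delta V_e|$ or $|\zeta_e|\ge|\Delta w_e|$. By Cauchy--Schwarz, the wrong edges have total weight at most
\[
\Lambda\big(\|\xi\|\|\Delta w\|+\|\Delta V\|\|\zeta\|\big).
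\]
Lemma~1 gives $\Gamma/12\ge1/(16\Lambda)$. Hence Eq.~(\ref{H}) holds if
\begin{equation}
\|\xi\|\le\mu\|\Delta V\|,\qquad\|\zeta\|\le\mu\|\Delta w\|,
\label{tol}
\end{equation}
for some $\mu\le1/(32\Lambda^2\|\Delta V\|\|\Delta w\|)$.

Since $g_j\ge2\gamma$, we have $\sum_l|f_l|\le2/\gamma$. Writing $w$ as a sum of Green's functions gives $\|\Delta w\|\le(2/\gamma)\sqrt{N/k_{\min}}$, while $\|\Delta V\|\le\sqrt{Nk_{\max}}$. The value
\begin{equation}
\mu=\frac{\gamma\,e^{-2\Lambda D_0}}{64\Lambda^2N\sqrt{\chi_0}}
\end{equation}
therefore suffices throughout training. It does not depend on $\epsilon$.

\emph{Nonlinear edges.} The test function $\tilde w=(V^C-V)/\beta$ solves Eq.~(\ref{adj}) with $h$ replaced by the secant conductances $\tilde h\ge k$ between the two states. These satisfy $|\tilde h-h|\le\frac12kM\beta|\Delta\tilde w|$. The bound on Green's functions gives $|\Delta\tilde w|\le2N/(\gamma k_{\min})$. Subtract the equations for $\tilde w$ and $w$, and test with $\tilde w-w$. For $\zeta=\Delta(\tilde w-w)$, this yields
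\[
\|\zeta\|\le\frac{M\beta N}{\gamma k_{\min}}\|\Delta w\| .
\]
Equation~(\ref{tol}) thus holds in every cycle if
\begin{equation}
M\beta\le\mu\,\gamma\,k^0_{\min}\,e^{-2\Lambda D_0}/N,
\end{equation}
where $k^0_{\min}$ is the initial value of $k_{\min}$. This is the bound on the nudge assumed in Theorem~1.

\emph{Mismatched linear twins.} Suppose that the clamped twin has conductances $k'$ with $|k'_e-k_e|\le\nu k_e$ and $\nu\le\frac12$. Its state is $V'+\beta w'$, where the primes denote solutions for $k'$. The same subtraction gives $\|\Delta(V'-V)\|\le2\nu\|\Delta V\|$ and $\|\Delta(w'-w)\|\le2\nu\|\Delta w\|$. The comparator error is
\[
\zeta=\Delta(w'-w)+\Delta(V'-V)/\beta .
\]
Lemma~1 gives $\|\Delta V\|\|\Delta w\|\ge\Gamma\ge\frac34$. So $\|\zeta\|\le4\nu\|\Delta w\|$ whenever $\beta\ge\frac43\|\Delta V\|^2$. With a nudge this strong, any mismatch $\nu\le\mu/4$ leaves Theorem~1 intact for every $\epsilon$.

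\end{document}
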